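\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{para}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\title{Norms and automorphisms of Danielewski surfaces in affine $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14R10, 14R05}

\begin{abstract}
In \cite{DP}, A. Dubouloz and P.-M. Poloni described the automorphism groups of the Danielewski surfaces $x^{h}z=Q(x,y)$ over an arbitrary field. Their proof rests on a theorem of M.H. Gizatullin when $h\geq2$ and on a theorem of L. Makar-Limanov when $h=1$. We give a short self-contained proof, in which one norm computation and one dimension count replace both theorems in every characteristic. We also correct an omission in the list of generators.
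\end{abstract}

\maketitle

\section*{Introduction}

The automorphisms of the surfaces $x^{h}z=P(y)$ were determined by L. Makar-Limanov, in \cite{ML90} for $h=1$ and in \cite{ML01} for $h\geq2$. A. Crachiola \cite{Cra06} then treated the surfaces $x^{h}z=y^{2}+\sigma(x)y$ over an arbitrary field $k$. A. Dubouloz and P.-M. Poloni \cite{DP} considered all surfaces $S_{Q,h}$ with equation $x^{h}z=Q(x,y)$, where $Q(0,y)$ splits over $k$ with $r\geq2$ simple roots. They showed that each one is isomorphic to a \emph{standard form}
\[
S_{\sigma,h}:\quad x^{h}z=\prod_{i=1}^{r}\left(y-\sigma_{i}(x)\right).
\]
Their main theorem \cite[Theorems 3.10 and 3.15]{DP} lists automorphisms of $\mathbb{A}_{k}^{3}$ whose restrictions generate $\mathrm{Aut}(S_{\sigma,h})$, and so describes $\mathrm{Aut}(S_{Q,h})$.

The difficulty lies with automorphisms that do not preserve the fibration $\mathrm{pr}_{x}$. One has to exclude them when $h\geq2$ and to factorise them when $h=1$. In \cite{DP}, the first task is carried out with weighted trees, projective completions and a criterion of M.H. Gizatullin. P.-M. Poloni \cite{Pol11} uses instead, over $\mathbb{C}$, the locally nilpotent derivations and graded algebras of \cite{ML01}. In arbitrary characteristic, D. Saha \cite{Sah25} uses exponential maps, their homogenisation and the Abhyankar--Moh theorem. For the second task, \cite{DP} quotes \cite{ML90}. An approach by birational geometry is due to J. Blanc and A. Dubouloz \cite{BD11}.

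Here both tasks are handled by the same argument, and there is no need to classify $\mathbb{A}^{1}$-fibrations or additive group actions. Let $X,Y,Z$ be the components of an automorphism, and let $n\geq1$ be the degree of $X$ as a polynomial in $y$ over $k(x)$. The norm of a regular function down to $k(x,X)$ can be computed by eliminating either $y$ or $Y$. Comparing the two results shows that functions of small degree in $Y$ have very few possible leading terms in $y$. Counting these terms gives $h=1$, together with a function $y+b(x)$ whose degree in $Y$ is small enough to lower $n$.

Several ingredients are borrowed. Viewing the coordinate ring inside $k[x^{\pm1},y]$ and taking leading terms goes back to \cite{ML01}, and the basis of \ref{par:head} appears for instance in \cite{Sah25}. Lemma \ref{lem:norm} is the classical product formula for a resultant. Resultants were applied to automorphisms of the plane by J. McKay and S. Wang \cite{MW86}, and bases adapted to a degree function were used in that setting by D. Richman \cite{Ric86}. For the easier case of automorphisms preserving $\mathrm{pr}_{x}$ we follow the usual lines \cite{ML01,DP,Pol11}. Our contribution is the inequality of Lemma \ref{lem:ineq} combined with the count of Proposition \ref{prop:count}, which we have not seen elsewhere. No result of the papers cited is used in the proofs.

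One correction is needed. The list of generators in \cite[Theorem 3.10]{DP}, which we quote throughout from the arXiv version, is incomplete for some surfaces (Example \ref{ex:missing}). Theorem \ref{thm:main} adds the missing generators and says exactly when the original list suffices.

Section 1 fixes notation and recalls the norm formula. Section 2 contains the main argument, from which the automorphism groups are deduced in Section 3. In Section 4 we recover, as a by-product, the non-extendable automorphisms found in \cite{DP}.

\section{Preliminaries}

\noindent We fix an arbitrary field $k$ and integers $h\geq1$ and $r\geq2$.

\subsection{Frames, heads and weights}

\begin{defn}
A \emph{frame} of a $k$-algebra $A$ is a triple of generators $(x,y,z)$ whose ideal of relations is generated by $x^{h}z-P(x,y)$, for some polynomial $P$ which is monic of degree $r$ in $y$.
\end{defn}

\begin{para}\label{par:head}
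The relation is irreducible, so $A$ is the subring $k[x,y,x^{-h}P]$ of $k(x)[y]$. We write $\deg_{y}$ for the degree in $k(x)[y]$. Up to sign, the relation is also monic in $y$. Hence the monomials $y^{j}z^{i}$ with $0\leq j<r$ and $i\geq0$ form a basis of $A$ over $k[x]$. In $k(x)[y]$, the monomial $y^{j}z^{i}$ has degree $ri+j$ and leading coefficient $x^{-hi}$. These degrees are pairwise distinct, so every nonzero $g\in A$ can be written uniquely as
\[
g=c(x)\,y^{j}z^{i}+(\text{terms of lower degree in }y),\qquad 0\neq c\in k[x],\quad 0\leq j<r.
\]
We call $c(x)y^{j}z^{i}$ the \emph{head} of $g$, and
\[
w(g)=r\deg c+hj
\]
its \emph{weight}. Note that the elements of $A$ with $\deg_{y}<r$ lie in $k[x,y]$.
\end{para}

\begin{para}\label{par:echelon}
If $w(g)<r$, then $c$ is a constant. Suppose that all nonzero elements of a $k$-subspace $V\subset A$ have weight less than $r$. Then two of them with the same degree in $y$ have proportional heads. By induction on the degree, \emph{choosing one element of $V$ for each degree in $y$ that occurs in $V$ gives a basis of $V$ over $k$}.
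\end{para}

\subsection{The norm of a polynomial}

\begin{lem}\label{lem:norm}
Let $K$ be a field, and let $f,g\in K[t]$ have degrees $n\geq1$ and $m\geq0$ and leading coefficients $f_{n}$ and $g_{m}$. Then $[K(t):K(f)]=n$. The norm of $g$ in this extension lies in $K[f]$, and as a polynomial in $f$ it has degree $m$ and leading coefficient $\pm g_{m}^{n}f_{n}^{-m}$.
\end{lem}

\begin{proof}
The polynomial $f(T)-f$ is irreducible in $K[f,T]$, hence over $K(f)$, and it vanishes at $t$. This gives the degree of the extension. Let $t_{1},\dots,t_{n}$ be its roots and let $\beta_{1},\dots,\beta_{m}\in\overline{K}$ be the roots of $g$, all repeated according to multiplicity. The norm of $g$ is
\[
\prod_{i=1}^{n}g(t_{i})=g_{m}^{n}\prod_{j=1}^{m}\prod_{i=1}^{n}(t_{i}-\beta_{j})=\pm g_{m}^{n}\prod_{j=1}^{m}\frac{f-f(\beta_{j})}{f_{n}}.\qedhere
\]
\end{proof}

\section{Two frames on the same surface}

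\noindent In this section $(x,y,z)$ and $(X,Y,Z)$ are frames of the same algebra $A$, possibly with different polynomials $P$. We write $\deg_{Y}$ for the degree in $k(X)[Y]$. Heads and weights refer to the first frame unless otherwise stated. We put
\[
n=\deg_{y}X=\deg_{Y}x.
\]
These two degrees are indeed equal. Both vanish if $x$ and $X$ are algebraically dependent. Otherwise both equal $[\mathrm{Frac}(A):k(x,X)]$, by Lemma \ref{lem:norm}.

\subsection{Frames defining distinct fibrations}

\begin{lem}\label{lem:ineq}
If $n\geq1$, then $n=r\ell$ for an integer $\ell$, the head of $X$ is a constant multiple of $z^{\ell}$, and
\begin{equation}\label{eq:ineq}
\deg_{Y}g\geq\ell\,w(g)\qquad\text{for every nonzero }g\in A.
\end{equation}
\end{lem}

\begin{proof}
Let $N(g)$ be the norm of $g$ from $\mathrm{Frac}(A)$ to $k(x,X)$. We apply Lemma \ref{lem:norm} twice, with $(K,t,f)=(k(x),y,X)$ and with $(K,t,f)=(k(X),Y,x)$. Together they give
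\[
N(g)\in k(x)[X]\cap k(X)[x]=k[x,X].
\]
The first application computes the leading coefficient of $N(g)$ with respect to $X$. The second shows that $N(g)$ has degree $\deg_{Y}g$ with respect to $x$. So, if $c\,y^{j}z^{i}$ is the head of $g$ and $c_{0}\,y^{j_{0}}z^{\ell}$ is the head of $X$, then
\begin{equation}\label{eq:lead}
\frac{\left(c\,x^{-hi}\right)^{n}}{\left(c_{0}\,x^{-h\ell}\right)^{ri+j}}\quad\text{is a polynomial in $x$ of degree at most }\deg_{Y}g.
\end{equation}
Take $g=z$. Since $n=r\ell+j_{0}$, we find that $1/(c_{0}^{r}x^{hj_{0}})$ is a polynomial. Thus $c_{0}\in k^{*}$, $j_{0}=0$ and $n=r\ell$. For arbitrary $g$, the polynomial in \eqref{eq:lead} is now a nonzero constant times $\left(c^{r}x^{hj}\right)^{\ell}$, which has degree $\ell\,w(g)$.
\end{proof}

\begin{prop}\label{prop:count}
If $n\geq1$, then $h=1$ and there exists $b\in k[x]$ such that $\deg_{Y}\left(y+xb(x)\right)<2n/r$.
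\end{prop}

\begin{proof}
Write $n=r\ell$ and let $U=\{g\in A:\deg_{y}g<n\}$. We first show that for every $d\geq0$ there is an element $v_{d}\in U$ with $\deg_{Y}v_{d}=d$.

The head of $X$ is a constant multiple of $z^{\ell}$. So the head of any element outside $U$ can be cancelled by a multiple of $X$, and repeated division gives $A=\sum_{s\geq0}X^{s}U$. Next, apply \eqref{eq:ineq} with the two frames exchanged. It shows that the nonzero elements of $U$ have weight less than $r$ with respect to $(X,Y,Z)$. By \ref{par:echelon}, $U$ has a basis whose members have pairwise distinct degrees in $Y$. This basis generates $A$ over $k[X]$. Hence every nonzero element of $A$, and in particular $Y^{d}$, has the same degree in $Y$ as some member of the basis. This provides $v_{d}$.

Now let $V\subset U$ be the span of $v_{0},\dots,v_{2\ell-1}$, which has dimension $2\ell$. By \eqref{eq:ineq}, a nonzero element of $V$ has weight at most $1$. As its degree in $y$ is less than $r\ell$, its head is a constant multiple of one of the $2\ell$ monomials
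\[
z^{i},\quad yz^{i}\qquad(0\leq i<\ell).
\]
By \ref{par:echelon}, all of them must occur. In particular $V$ contains an element with head $y$. This element has weight $h$, so $h=1$. It has the form $y+xb(x)+\beta$ with $\beta\in k$, and its degree in $Y$ is less than $2\ell$. Subtracting $\beta$ preserves this bound.
\end{proof}

\subsection{Frames defining the same fibration}

\begin{lem}\label{lem:same}
If $n=0$, then $X=ax$ and $Y=\mu y+c(x)$ for some $a,\mu\in k^{*}$ and $c\in k[x]$.
\end{lem}

\begin{proof}
By \ref{par:head} we have $X\in k[x]$ and $x\in k[X]$, so $X=a(x-t)$ with $a\in k^{*}$ and $t\in k$. The class of $Y$ generates a subalgebra of $A/(X)$ of finite dimension $r\geq2$. If $t\neq0$, then $A/(x-t)\simeq k[y]$ has no such subalgebra. Hence $t=0$.

Localising $A$ gives $k(x)[y]=k(x)[Y]$, so each of $y$ and $Y$ has degree one in the other. By \ref{par:head} the coefficients lie in $k[x]$ in both directions. The two leading coefficients are inverse to each other, so they are constants.
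\end{proof}

\section{Automorphisms of Danielewski surfaces $x^{h}z=Q(x,y)$}

\noindent We treat the standard forms first, and then transport the result to the surfaces $S_{Q,h}$.

\subsection{Surfaces in standard form}

\begin{notation}
Let $\sigma_{1},\dots,\sigma_{r}\in k[x]$ have degrees less than $h$ and pairwise distinct constant terms. Put $P(x,y)=\prod_{i}\left(y-\sigma_{i}(x)\right)$, and let $S_{\sigma,h}\subset\mathbb{A}_{k}^{3}$ be the surface $x^{h}z=P(x,y)$. We denote by $\Lambda$ the group of automorphisms
\[
L_{a,\mu,c}(x,y,z)=\left(ax,\ \mu y+c(x),\ a^{-h}\mu^{r}z\right),\qquad a,\mu\in k^{*},\quad c\in k[x],\quad\deg c<h,
\]
of $\mathbb{A}_{k}^{3}$ that satisfy
\begin{equation}\label{eq:Lambda}
P(ax,\mu y+c(x))=\mu^{r}P(x,y).
\end{equation}
We denote by $M$ the group of those $a\in k^{*}$ for which every difference $\sigma_{i}-\sigma_{j}$ is invariant under $x\mapsto ax$.
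\end{notation}

\begin{thm}\label{thm:main}
The automorphisms of $S_{\sigma,h}$ are the restrictions of the elements of the subgroup $G\subset\mathrm{Aut}(\mathbb{A}_{k}^{3})$ generated by the following maps, where $b$, $c$ and $\tau$ denote elements of $k[x]$.
\begin{enumerate}
\item[(a)] $\Delta_{b}=\left(x,\ y+x^{h}b,\ z+x^{-h}\left(P(x,y+x^{h}b)-P(x,y)\right)\right)$.
\item[(b)] $H_{a}=\left(ax,\ y+\tau(ax)-\tau(x),\ a^{-h}z\right)$ with $a\in k^{*}$, whenever $P(x,y+\tau)\in k[y]$.
\item[(c)] The same maps $H_{a}$ with $a^{q}=1$, whenever $P(x,y+\tau)\in k[x^{q},y]$.
\item[(d)] $\left(x,\ \mu y+(1-\mu)\tau,\ \mu^{i}z\right)$ with $\mu^{s}=1$, whenever $P(x,y+\tau)\in y^{i}k[x,y^{s}]$, $i\in\{0,1\}$ and $s\geq2$.
\item[(e)] $(x,\ y+c,\ z)$, whenever $\mathrm{char}(k)=p>0$, $c(0)\neq0$ and $P\in k[x,\,y^{p}-c^{p-1}y]$.
\item[(f)] $I=(z,y,x)$, if $h=1$.
\item[(g)] The elements $L_{a,\mu,c}$ of $\Lambda$ with $a\notin M$.
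\end{enumerate}
The maps {\rm(a)--(f)} suffice if and only if there is no map of type {\rm(g)}.
\end{thm}

Types (a)--(f) are those of \cite[Theorem 3.10]{DP}, with (e) in the form obtained in the proof given there.

\begin{proof}
Substitution shows that each listed map preserves $S_{\sigma,h}$. Conversely, let $\phi$ be an automorphism of $S_{\sigma,h}$. Its components $(X,Y,Z)$ form a second frame of the coordinate ring, and $\deg_{Y}g=\deg_{y}(g\circ\phi^{-1})$ for every regular function $g$. We argue by induction on $n=n(\phi)=\deg_{Y}x$.

Suppose that $n\geq1$. By Proposition \ref{prop:count} we have $h=1$, so that $P\in k[y]$, and $\deg_{Y}(y+xb)<2n/r$ for some $b\in k[x]$. The first component of $\psi=I\circ\Delta_{b}$ on the surface is $P(y+xb)/x$. Therefore
\[
n(\phi\circ\psi^{-1})=\deg_{Y}(x\circ\psi)=r\deg_{Y}(y+xb)-n<n,
\]
and the induction hypothesis applies to $\phi\circ\psi^{-1}$.

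Suppose that $n=0$. By Lemma \ref{lem:same}, $X=ax$ and $Y=\mu y+c(x)$. After composing with some $\Delta_{b}$, we may assume that $\deg c<h$. We have
\begin{equation}\label{eq:difference}
P(ax,\mu y+c)-\mu^{r}P(x,y)=x^{h}\left(a^{h}Z-\mu^{r}z\right).
\end{equation}
The left side has degree less than $r$ in $y$, so $a^{h}Z-\mu^{r}z\in k[x,y]$ by \ref{par:head}. Substituting $y=\sigma_{i}(x)$ shows that $x^{h}$ divides
\[
\prod_{j=1}^{r}\left(\mu\sigma_{i}(x)+c(x)-\sigma_{j}(ax)\right).
\]
The factors have distinct constant terms, so $x^{h}$ divides one of them. That factor has degree less than $h$, so it is zero. Thus the left side of \eqref{eq:difference} vanishes at the $r$ distinct points $y=\sigma_{i}$, and is therefore zero. This means that $\phi$ is the restriction of $L_{a,\mu,c}\in\Lambda$. If $a\notin M$, this map has type (g). If $a\in M$, it lies in $G$ by Lemma \ref{lem:explicit} below.

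Finally, suppose that a map of type (g) exists. Then $h\geq2$, because $M=k^{*}$ when $h=1$. By Lemma \ref{lem:explicit}, the maps (a)--(e) multiply $x$ by elements of $M$, so they do not generate $\mathrm{Aut}(S_{\sigma,h})$.
\end{proof}

\begin{para}
The induction shows that $\mathrm{Aut}(S_{\sigma,h})$ is generated by the maps $\Delta_{b}$, the group $\Lambda$ and, if $h=1$, the involution $I$. The next lemma serves only to match $\Lambda$ with the types (b)--(e).
\end{para}

\begin{lem}\label{lem:explicit}
Every map $H_{a}$ of type {\rm(b)} or {\rm(c)} has $a\in M$. Every $L_{a,\mu,c}\in\Lambda$ with $a\in M$ is a product of maps of types {\rm(b)--(e)}.
\end{lem}

\begin{proof}
In cases (b) and (c), the substitution $x\mapsto ax$ fixes $P(x,y+\tau)$. It permutes the roots $\sigma_{i}-\tau$ and preserves their constant terms, so it fixes each of them. Hence $a\in M$.

Conversely, let $a\in M$ and take $\tau=\sigma_{1}$. Then $P(x,y+\tau)$ is invariant under $x\mapsto ax$. It lies in $k[y]$ if $a$ has infinite order, and in $k[x^{q},y]$ if $a$ has order $q$. So $H_{a}$ has type (b) or (c), and it belongs to $\Lambda$. It therefore remains to consider the elements $L_{1,\mu,c}\neq\mathrm{id}$ of $\Lambda$.

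Suppose that $\mu\neq1$, and put $\tau=c/(1-\mu)$. By \eqref{eq:Lambda}, every power $y^{m}$ occurring in $P(x,y+\tau)$ satisfies $\mu^{m}=\mu^{r}$. The roots are simple, so some $y^{i}$ with $i\in\{0,1\}$ occurs. Hence $\mu$ has finite order $s\geq2$, and all the exponents $m$ are congruent to $i$ modulo $s$. This is type (d).

Suppose that $\mu=1$ and $c\neq0$. By \eqref{eq:Lambda}, translation by $c$ permutes the $\sigma_{i}$. Hence $c(0)\neq0$ and $\mathrm{char}(k)=p>0$. The orbit of a root $\sigma_{i}$ contributes to $P$ the factor
\[
\prod_{t\in\mathbb{F}_{p}}(y-\sigma_{i}-tc)=\left(y^{p}-c^{p-1}y\right)-\left(\sigma_{i}^{p}-c^{p-1}\sigma_{i}\right).
\]
This is type (e).
\end{proof}

\begin{example}\label{ex:missing}
Let $\mathrm{char}(k)\neq2$, $h=2$ and $\sigma=(0,\,x+1,\,x-1)$. Then $M=\{1\}$, so all the maps (a)--(e) fix $x$. But the surface
\[
x^{2}z=y\left((y-x)^{2}-1\right)
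\]
has the automorphism $(-x,-y,-z)$. So type (g) cannot be omitted. In \cite{DP} it is lost at the step where an automorphism is written as the product of one that does not permute the $\sigma_{i}$ and one that fixes $x$. These two factors need not exist separately.
\end{example}

\subsection{The surfaces $S_{Q,h}$}

\begin{para}\label{par:standard}
We recall the reduction to standard form from \cite{DP}, with its proof. Suppose that $Q(0,y)$ has degree $r$ and has $r$ distinct roots in $k$. By Hensel's lemma, they lift to roots $\sigma_{1},\dots,\sigma_{r}$ of $Q$ modulo $x^{h}$, of degrees less than $h$. Their differences are units modulo $x^{h}$, so $P=\prod_{i}(y-\sigma_{i})$ divides $Q$ modulo $x^{h}$. Write $Q=R_{1}P+x^{h}R_{2}$ in $k[x,y]$. Since $R_{1}(0,y)$ is a nonzero constant, there are $f,g\in k[x,y]$ with $fR_{1}+x^{h}g=1$. Define endomorphisms of $\mathbb{A}_{k}^{3}$ by
\[
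\Phi^{s}=(x,\ y,\ R_{1}z+R_{2}),\qquad\Phi_{s}=(x,\ y,\ fz+gP-fR_{2}).
\]
\end{para}

\begin{thm}\label{thm:general}
The automorphisms of $S_{Q,h}$ are the restrictions of the maps $\Phi^{s}\circ\psi\circ\Phi_{s}$, where $\psi$ runs through the group $G$ of Theorem \ref{thm:main}.
\end{thm}

\begin{proof}
In $k(x,y)$, the elements $z=x^{-h}P$ and $z'=x^{-h}Q$ satisfy $z'=R_{1}z+R_{2}$ and $z=fz'+gP-fR_{2}$. So the coordinate rings $k[x,y,z]$ and $k[x,y,z']$ coincide, and $\Phi^{s}$ and $\Phi_{s}$ restrict to mutually inverse isomorphisms between $S_{\sigma,h}$ and $S_{Q,h}$. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Automorphisms which do not extend to the ambient space}

\noindent Let $\mathrm{char}(k)=0$ and $h\geq2$, and let $P\in k[y]$ be monic of degree $r$ with $r$ distinct roots in $k$. Put $F=x^{h}z-(1-x)P(y)$. By \ref{par:standard}, the surface $S=\{F=0\}$ is isomorphic over the $x$-line to $\{x^{h}z=P(y)\}$. So it carries a $\mathbb{G}_{m}$-action in which $a\in k^{*}$ multiplies $x$ by $a$. The following result of \cite{DP} shows that for $a\neq1$ this automorphism has no algebraic extension to an automorphism of $\mathbb{A}_{k}^{3}$. The use of the level surfaces of $F$ comes from \cite{DP}, and the comparison modulo $x^{2}$ is as in \cite{Pol11}.

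\begin{prop}
Every automorphism $\Phi$ of $\mathbb{A}_{k}^{3}$ preserving $S$ satisfies $\Phi^{*}x=x$.
\end{prop}

\begin{proof}
Since $F$ is irreducible, $\Phi^{*}F=\lambda F$ with $\lambda\in k^{*}$. So $\Phi^{*}$ preserves the field $K=k(F)$ and the subring $A=K[x,y,z]$ of $k(x,y,z)$. Let $P_{1}=P(y)+(1+x+\dots+x^{h-1})F$. The ideals $\left(x^{h},(1-x)P+F\right)$ and $\left(x^{h},P_{1}\right)$ of $K[x,y]$ coincide. Hence $(x,y,x^{-h}P_{1})$ is a frame of the $K$-algebra $A$, and so is its image under $\Phi^{*}$.

As $h\geq2$, Proposition \ref{prop:count} and Lemma \ref{lem:same} give $\Phi^{*}x=ax$ with $a\in K^{*}$. No nonzero element of $k[F]$ is divisible by $x$ in $k[x,y,z]$. So $x$ divides the irreducible polynomial $\Phi^{*}x$, and $a\in k^{*}$.

Write $\Phi^{*}y\equiv Y_{0}+xY_{1}$ modulo $x^{2}$, with $Y_{0},Y_{1}\in k[y,z]$. Reducing $\Phi^{*}F=\lambda F$ modulo $x^{2}$ gives
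\[
P(Y_{0})=\lambda P(y),\qquad P'(Y_{0})\,Y_{1}=(a-1)P(Y_{0}).
\]
By the first equation $Y_{0}$ is nonconstant. So $P'(Y_{0})$ is nonconstant, and it is coprime to $P(Y_{0})$. The second equation then forces $a=1$.
\end{proof}

\end{document}
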